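\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Seff}{S_{\mathrm{eff}}}
\newcommand{\Ieff}{I_{\mathrm{eff}}}

\title{A Least Squares Analysis of Semiparametric Estimators\\ for Longitudinal Network Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the near-oracle error bound of He, Sun, Tian, Ying and Feng for the one-step estimator in a Poisson latent space model with time-varying node baselines. The update is a weighted least squares fit, and the noise splits into a part absorbed by the baselines and a part orthogonal to them. The bound follows by testing the normal equations against the estimation error. The assumptions are unchanged and a logarithmic factor is improved. The same splitting gives a short proof of the bound for the penalized maximum likelihood estimator.
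\end{abstract}

\section{Introduction}

Interactions among a fixed set of individuals are often counted over many periods. The activity of each individual may change freely from one period to the next, while the affinities between individuals persist. One would like the affinities to be estimated more accurately as periods accumulate, although every period brings new unknown parameters.

For a single network, affinities are commonly described by latent vectors \cite{hoff,ma}. He, Sun, Tian, Ying and Feng \cite{he} studied $T$ count networks on $n$ nodes that share their latent vectors and have $nT$ unrestricted baseline parameters. Their main theorem states that one update along the efficient score estimates the latent vectors with total squared error of order $\max\{1/T,1/n\}$, up to logarithmic factors. They obtained the same order for a penalized likelihood estimator. Both proofs rest on long expansions, of the efficient score in the first case and of the profile likelihood in the second.

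In this paper, we prove both theorems without these expansions. We split the noise once, at the true parameter, and bound its two parts. The rest of each proof is deterministic. The only external result we use, beyond standard linear algebra, is a matrix Chernoff bound \cite{tropp}.

Section~\ref{sec:model} describes the model and the splitting. Section~\ref{sec:onestep} states the main theorem and reviews related work. Section~\ref{sec:pen} treats the penalized estimator, and Section~\ref{sec:disc} closes with a discussion. Complete proofs are in Appendices~\ref{app:noise}--\ref{app:pen}.

\section{Poisson Latent Space Model}\label{sec:model}

\subsection{Notation and Model}

For $b\in\R^n$, let $N(b)=b1_n^\top+1_nb^\top$. The parameters are $Z=(z_1,\dots,z_n)^\top\in\R^{n\times k}$, with $k$ fixed, and $\alpha=(\alpha_1,\dots,\alpha_T)=(\alpha_{it})\in\R^{n\times T}$. We observe symmetric matrices $A_1,\dots,A_T$ whose entries $A_{t,ij}$, $i\le j$, are independent Poisson variables with means $\mu_{t,ij}$, where
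\[
\mu_t=\exp(\Theta_t),\qquad \Theta_t=ZZ^\top+N(\alpha_t).
\]
Scalar functions and quotients of matrices act entrywise unless stated otherwise, and $\circ$ is the entrywise product. Stars mark true values, and $\mu_t,\Theta_t$ carry the same accents as the parameters that define them. Errors are measured by $\dist(Z,Z^\star)=\min_{Q\in\mathcal O(k)}\|Z-Z^\star Q\|_\F$, where $\mathcal O(k)$ is the orthogonal group.

The Frobenius, operator and nuclear norms are $\|\cdot\|_\F$, $\|\cdot\|_\op$ and $\|\cdot\|_*$. For symmetric matrices, put
\[
[X,X']=\sum_{i\le j}X_{ij}X'_{ij}=\tfrac12\tr\{X(X'+\operatorname{diag}X')\}.
\]
Since $\|\operatorname{diag}X'\|_\op\le\|X'\|_\op$ and $\|N(b)\|_\F^2=2n\|b\|_2^2+2(1_n^\top b)^2$, we have
\begin{gather}
\tfrac12\|X\|_\F^2\le[X,X]\le\|X\|_\F^2,\qquad |[X,X']|\le\|X\|_*\|X'\|_\op,\label{eq:ip}\\
2n\|b\|_2^2\le\|N(b)\|_\F^2\le4n\|b\|_2^2.\label{eq:N}
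\end{gather}
Up to an additive constant, the log-likelihood is $L(Z,\alpha)=l(ZZ^\top,\alpha)$, where
\[
l(G,\alpha)=\sum_{t=1}^T\sum_{i\le j}\big\{A_{t,ij}(G_{ij}+\alpha_{it}+\alpha_{jt})-e^{G_{ij}+\alpha_{it}+\alpha_{jt}}\big\}.
\]
We adopt the assumptions of \cite{he} on the true parameters.

\begin{condition}\label{c1}
For some positive constants $M_{Z,1},M_\alpha,M_{\Theta,1},M_{Z,2}$:
\begin{itemize}
\item[(i)] $\|z_i^\star\|_2^2\le M_{Z,1}$, $|\alpha_{it}^\star|\le M_\alpha$ and $\Theta^\star_{t,ij}\le-M_{\Theta,1}$ for all $i,j,t$;
\item[(ii)] every eigenvalue of $Z^{\star\top}Z^\star/n$ is at least $M_{Z,2}$;
\item[(iii)] $1_n^\top Z^\star=0$.
\end{itemize}
\end{condition}

In particular $m\le\mu^\star_{t,ij}\le1$ with $m=e^{-M_{Z,1}-2M_\alpha}$. Below, $c$ and $C$ denote positive constants that may change between occurrences. They depend only on $k$, the exponent $s$, and the constants in the hypotheses.

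\subsection{Splitting the Noise}

Let $E_t=A_t-\mu_t^\star$, let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and define
\[
K_t=\sum_{i\le j}\mu^\star_{t,ij}(e_i+e_j)(e_i+e_j)^\top .
\]
By \eqref{eq:ip} and \eqref{eq:N}, $b^\top K_tb\ge m[N(b),N(b)]\ge mn\|b\|_2^2$. Hence
\begin{equation}\label{eq:K}
\|K_t^{-1}\|_\op\le 1/(mn).
\end{equation}
Set $a_t=K_t^{-1}\sum_{i\le j}E_{t,ij}(e_i+e_j)$ and $F_t=E_t-\mu_t^\star\circ N(a_t)$. For every $b\in\R^n$, both $[E_t,N(b)]$ and $[\mu^\star_t\circ N(a_t),N(b)]$ equal $b^\top K_ta_t$. Therefore
\begin{equation}\label{eq:split}
A_t=\mu_t^\star+\mu_t^\star\circ N(a_t)+F_t,\qquad [F_t,N(b)]=0\quad\text{for all } b\in\R^n.
\end{equation}
To first order, the middle term is a change of baseline. The last term is orthogonal to every change of baseline, including one chosen after seeing the data. The next lemma contains all the probability that we need.

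\begin{lemma}\label{lem:noise}
Assume Condition~\ref{c1}, and let $F=\sum_tF_t$. If $s>0$, $n\ge2$ and $n\ge(s+1)\log(nT)$, then with probability at least $1-4n^{-s}$,
\begin{equation}\label{eq:event}
\max_t\|a_t\|_\infty\le C\sqrt{\log(nT)/n}
\qquad\text{and}\qquad
\|F\|_\op\le C\sqrt{nT\log n}.
\end{equation}
\end{lemma}

\section{One-Step Estimator}\label{sec:onestep}

Identify $\R^{n\times k}$ with $\R^{nk}$, and write $\dot L_Z,\dot L_\alpha$ for the gradients of $L$. The efficient score and efficient information at $(Z,\alpha)$ are
\[
\Seff=\dot L_Z-\E(\dot L_Z\dot L_\alpha^\top)\{\E(\dot L_\alpha\dot L_\alpha^\top)\}^{-1}\dot L_\alpha,
\qquad \Ieff=\E(\Seff\Seff^\top),
\]
with expectations taken under the model with parameter $(Z,\alpha)$. Given initial estimates $(\check Z,\check\alpha)$, the estimator of \cite{he} is
\begin{equation}\label{eq:onestep}
\hat Z=\check Z+\{\Ieff(\check Z,\check\alpha)\}^+\Seff(\check Z,\check\alpha),
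\end{equation}
where $+$ denotes the Moore--Penrose inverse.

\subsection{Theory}

Let $\check Q$ minimize $\|\check Z-Z^\star Q\|_\F$ over $\mathcal O(k)$. The initial estimates may depend on the data in any way, subject to the following condition from \cite{he}.

\begin{condition}\label{c2}
For some constants $M_b>0$ and $\epsilon$:
\begin{itemize}
\item[(i)] $|\check\alpha_{it}-\alpha^\star_{it}|+\|\check z_i-\check Q^\top z_i^\star\|_2\le M_bn^{-1/2}\log^\epsilon(nT)$ for all $i,t$;
\item[(ii)] $1_n^\top\check Z=0$.
\end{itemize}
\end{condition}

\begin{theorem}\label{thm:main}
Suppose Conditions~\ref{c1} and~\ref{c2} hold, and put $\varsigma=\max\{\epsilon,1/2\}$. For every $s>0$ there is $C_s>0$ such that, for $n/\log^{2\varsigma}(T)$ sufficiently large, the estimator \eqref{eq:onestep} satisfies
\[
\Pr\left\{\dist^2(\hat Z,Z^\star)>C_s\left(\frac{\log n}{T}+\frac{\log^{4\varsigma}(nT)}{n}\right)\right\}=O(n^{-s}).
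\]
\end{theorem}

Theorem~1 of \cite{he} is the same statement with the threshold $C_sr_{n,T}/T$, where $r_{n,T}=\max\{1,T/n\}\log^{4\varsigma}(nT)$. The expression in parentheses above is at most $2r_{n,T}/T$ for $n\ge3$, so that theorem follows in full. In the oracle term $1/T$, the factor $\log^{4\varsigma}(nT)$ has been reduced to $\log n$.

\begin{remark}
The update \eqref{eq:onestep} is the coefficient of a weighted regression that includes the baselines as covariates. The weights $\check\mu_t$ depend on the data, and this is the source of most of the work in an expansion of the efficient score. Under \eqref{eq:split}, $F_t$ enters the response divided by these weights, so they cancel in the normal equations. What remains of the noise is a baseline term, which the regression removes exactly, and a remainder of second order.
\end{remark}

\subsection{Related Works}

The proof in \cite{he} builds an explicit basis for the range of $\Ieff$ from the singular vectors of $\check Z$. It then expands the differences of the efficient score in $Z$ and in $\alpha$ term by term. This requires maximum-norm bounds for inverses of diagonally dominant matrices, a Neumann series for the data-dependent inverse, and a coordinatewise variance calculation. None of these is needed here.

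Later papers treat neighboring problems. Tian, Sun and He \cite{tian} obtain the rate $1/T+1/n$, up to logarithms, for a joint update of shared and network-specific latent vectors, and in \cite{tian2} they study inference for one network. Xie and Huang \cite{xie} allow layer-specific interaction matrices and derive limit laws for a different, vertex-wise one-step estimator when $T^2\log^2n/n\to0$. We know of no proof of the bound for \eqref{eq:onestep} other than that of \cite{he}.

Several of our ingredients are known. Fisher scoring is weighted least squares \cite{nw}, and projecting out nuisance covariates goes back to \cite{fw}. The least squares form of a Gauss--Newton step underlies the analyses of low-rank estimation in \cite{luo1,luo2}, which are the closest to ours in method. Step~2 of Appendix~\ref{app:main} uses the horizontal space of the quotient by $\mathcal O(k)$ \cite{massart} and the symmetry of the Procrustes solution, as in \cite{tu,he}. The matrix $F_t$ is the efficient score for $G$ in period $t$ at the truth, which also occurs in the formulas of \cite{he}. Our contribution is to insert the splitting \eqref{eq:split} into the normal equations, so that no projection or inverse has to be perturbed.

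\section{Penalized Maximum Likelihood Estimator}\label{sec:pen}

The second estimator of \cite{he} targets $G^\star=Z^\star Z^{\star\top}$. It is a solution $(\hat G,\hat\alpha)$ of
\begin{equation}\label{eq:pen}
\max_{G,\alpha}\ l(G,\alpha)-\lambda\|G\|_*
\quad\text{subject to}\quad G\succeq0,\quad G1_n=0,\quad \max_{i,j}|G_{ij}|\le M_{Z,1}.
\end{equation}
The following is Theorem~5 in the arXiv version of \cite{he}.

\begin{theorem}\label{thm:pen}
Suppose Condition~\ref{c1} holds and $\lambda\asymp\sqrt{nT}\log(nT)$. For every $s>0$ there is $C_s>0$ such that, for $n/\log(T)$ sufficiently large,
\[
\Pr\left\{\frac{\|\hat G-G^\star\|_\F^2}{n}>C_s\max\left\{\frac1T,\frac1n\right\}\log^2(nT)\right\}=O(n^{-s}).
\]
\end{theorem}

\begin{remark}
Instead of profiling out $\alpha$, we compare $(\hat G,\hat\alpha)$ with the explicit point $(G^\star,(\alpha_t^\star+a_t)_t)$. No bound on $\hat\alpha$ is needed, because a difference of four entries removes the baselines. Such differences are the tetrads used to eliminate fixed effects in \cite{graham}. We handle the penalty by counting the negative eigenvalues of $\hat G-G^\star$, an observation familiar from quantum tomography \cite{baldwin}.
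\end{remark}

\section{Discussion}\label{sec:disc}

Both error bounds are deterministic consequences of \eqref{eq:event}. In each of them, the term $1/T$ comes from the aggregated noise $F$, and the term $1/n$ comes from a second-order remainder of the exponential function. A sharper bound on $\|F\|_\op$ would improve the first term of Theorem~\ref{thm:main} with no other change to the proof.

As in \cite{he}, Condition~\ref{c2} is a hypothesis of the main theorem. If it holds only on some event, the same proof applies after adding the probability of the complement. The construction of initial estimates that satisfy it is a separate result of \cite{he}, which we neither use nor reprove.

\appendix

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

In this paragraph and the next, $\exp$ and $\log$ are matrix functions. We use \cite[Theorem 3.6]{tropp}: for finitely many independent random symmetric matrices $X_e$ and any $\theta>0$ and $y\in\R$,
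\[
\Pr\Big\{\lambda_{\max}\Big(\sum_eX_e\Big)\ge y\Big\}\le e^{-\theta y}\tr\exp\Big(\sum_e\log\E e^{\theta X_e}\Big).
\]

Let $\xi_e$ be independent centered Poisson variables with variances at most $1$. Let $B_e$ be fixed symmetric $d\times d$ matrices with $\|B_e\|_\op\le\beta$ and $\|\sum_eB_e^2\|_\op\le v$. For $|\theta|\le1/\beta$, the Poisson moment generating function gives
\[
\log\E e^{\theta\xi_eB_e}=\operatorname{var}(\xi_e)(e^{\theta B_e}-I-\theta B_e)\preceq\theta^2B_e^2 .
\]
Taking $\theta=\sqrt{x/v}$ and $X_e=\pm\xi_eB_e$, we obtain
\begin{equation}\label{eq:tail}
\Pr\Big\{\Big\|\sum_e\xi_eB_e\Big\|_\op\ge2\sqrt{vx}\Big\}\le2de^{-x}\qquad\text{for }0<x\le v/\beta^2.
\end{equation}

\textbf{Step 1: the bound on $a_t$.} The $p$th coordinate of $a_t$ is $\sum_{i\le j}E_{t,ij}N(K_t^{-1}e_p)_{ij}$. By \eqref{eq:N} and \eqref{eq:K}, we may apply \eqref{eq:tail} with $d=1$, $\beta=2/(mn)$ and $v=4/(m^2n)$, so that $v/\beta^2=n$. Take $x=(s+1)\log(nT)$ and a union bound over $(p,t)$. The first inequality in \eqref{eq:event} then fails with probability at most $2n^{-s}$.

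\textbf{Step 2: the bound on $F$.} Let $J_{ij}$ have ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. Then
\[
F=\sum_t\sum_{i\le j}E_{t,ij}(J_{ij}-\Gamma_{t,ij}),\qquad
\Gamma_{t,ij}=\mu_t^\star\circ N\big(K_t^{-1}(e_i+e_j)\big).
\]
We have $\|J_{ij}\|_\op=1$ and $\sum_{i\le j}J_{ij}^2=nI$. By \eqref{eq:N} and \eqref{eq:K}, $\|\Gamma_{t,ij}\|_\op\le\|\Gamma_{t,ij}\|_\F\le4/(m\sqrt n)$. Since $(J-\Gamma)^2\preceq2J^2+2\Gamma^2$ for symmetric $J$ and $\Gamma$, \eqref{eq:tail} applies with $d=n$, $\beta=5/m$ and $v=34nT/m^2$, so that $v/\beta^2\ge n$. With $x=(s+1)\log n$, the second inequality in \eqref{eq:event} fails with probability at most $2n^{-s}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The claim is vacuous for bounded $n$, so we may assume that $n/\log^{2\varsigma}(nT)$ is large. Lemma~\ref{lem:noise} then applies, and we work on the event \eqref{eq:event}. Put
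\[
\hat H=\hat Z-\check Z,\qquad H^\star=Z^\star\check Q-\check Z,\qquad \Delta=\hat H-H^\star=\hat Z-Z^\star\check Q .
\]
The rows of $H^\star$, and the entries of $\alpha^\star-\check\alpha$ and of every $a_t$, have norm at most $\delta:=Cn^{-1/2}\log^\varsigma(nT)$, which is as small as we please. By Condition~\ref{c1}, it follows that $c\le\check\mu_{t,ij}\le C$. The smallest singular value of $\check Z$ is at least $\sqrt{M_{Z,2}n}-\sqrt n\,\delta\ge c\sqrt n$.

\medskip
\textbf{Step 1: the update is a least squares fit.} On $T$-tuples of symmetric matrices, use the inner product $(U,U')_w=\sum_t[\check\mu_t\circ U_t,U'_t]$ and its norm $\|\cdot\|_w$. For $H\in\R^{n\times k}$ and $b=(b_1,\dots,b_T)\in\R^{n\times T}$, define
\[
D(H)=\check ZH^\top+H\check Z^\top,\qquad \mathcal DH=(D(H))_{t\le T},\qquad \mathcal Nb=(N(b_t))_{t\le T},
\]
and let $Y_t=(A_t-\check\mu_t)/\check\mu_t$. The derivative of $L$ at $(\check Z,\check\alpha)$ in the direction $(H,b)$ is $(Y,\mathcal DH+\mathcal Nb)_w$. Thus $\dot L_Z=\mathcal D^*Y$ and $\dot L_\alpha=\mathcal N^*Y$, where $*$ denotes the adjoint.

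The expectations defining $\Seff$ and $\Ieff$ treat $(\check Z,\check\alpha)$ as fixed and generating the data. Under that law $\operatorname{var}(Y_{t,ij})=1/\check\mu_{t,ij}$, so $\E\{(U,Y)_w(U',Y)_w\}=(U,U')_w$. Let $P=I-\mathcal N(\mathcal N^*\mathcal N)^{-1}\mathcal N^*$ be the orthogonal projection onto the complement of the range of $\mathcal N$, and let $W=P\mathcal D$. Then
\[
\Seff=W^*Y,\qquad \Ieff=W^*W,\qquad \hat H=(W^*W)^+W^*Y=W^+Y .
\]
Consequently, $\hat H$ is orthogonal to $\ker W$, and $W\hat H$ is the orthogonal projection of $Y$ onto the range of $W$.

\medskip
\textbf{Step 2: the fitted error controls $\Delta$.} For $u\in\R^k$ and skew-symmetric $\Omega\in\R^{k\times k}$, we have $D(1_nu^\top)=N(\check Zu)$ and $D(\check Z\Omega)=0$. Hence $1_nu^\top$ and $\check Z\Omega$ lie in $\ker W$. Orthogonality to them says that $1_n^\top\hat H=0$ and that $\check Z^\top\hat H$ is symmetric.

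The matrix $H^\star$ has the same two properties. The first holds because $Z^\star$ and $\check Z$ are centered. For the second, $\check Q$ maximizes $\tr(\check Z^\top Z^\star Q)$ over $\mathcal O(k)$, so $\tr(\check Z^\top Z^\star\check Q\,\Omega)=0$ for all skew-symmetric $\Omega$. This makes $\check Z^\top Z^\star\check Q$ symmetric.

Therefore $\Delta$ has both properties, and $X:=D(\Delta)$ satisfies
\[
X1_n=0,\qquad \|X\|_\F^2=2\|\check Z\Delta^\top\|_\F^2+2\|\check Z^\top\Delta\|_\F^2\ge cn\|\Delta\|_\F^2 .
\]
Let $U=W\Delta$. Each $U_t$ equals $X+N(b_t)$ for some $b_t$, and the two summands are Frobenius-orthogonal because $X1_n=0$. By \eqref{eq:ip},
\begin{equation}\label{eq:lower}
\|U\|_w\ge c\sqrt T\,\|X\|_\F\ge c\sqrt{nT}\,\|\Delta\|_\F .
\end{equation}

\textbf{Step 3: the response is linear up to $O(\delta^2)$.} The matrix
\[
V_t:=\Theta_t^\star-\check\Theta_t=D(H^\star)+H^\star H^{\star\top}+N(\alpha_t^\star-\check\alpha_t)
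\]
has entries $O(\delta)$, and those of $H^\star H^{\star\top}$ are at most $\delta^2$ in absolute value. By \eqref{eq:split},
\[
Y_{t,ij}=e^{V_{t,ij}}\{1+N(a_t)_{ij}\}-1+F_{t,ij}/\check\mu_{t,ij}.
\]
Since $e^x(1+y)-1=x+y+O(\delta^2)$ when $x,y=O(\delta)$, we get
\begin{equation}\label{eq:response}
Y_t=D(H^\star)+N(\alpha_t^\star-\check\alpha_t+a_t)+F_t/\check\mu_t+R_t,\qquad \max_{t,i,j}|R_{t,ij}|\le C\delta^2 .
\end{equation}

\textbf{Step 4: test against $U$.} The tuple $U$ lies in the range of $W$ and is orthogonal to the range of $\mathcal N$. By Step~1 and \eqref{eq:response},
\[
\|U\|_w^2=(U,W\hat H-WH^\star)_w=(U,Y-\mathcal DH^\star)_w=\sum_t[U_t,F_t]+(U,R)_w .
\]
By \eqref{eq:split}, $\sum_t[U_t,F_t]=[X,F]$. As $X$ has rank at most $2k$, \eqref{eq:ip} and \eqref{eq:lower} give
\[
|[X,F]|\le\sqrt{2k}\,\|X\|_\F\|F\|_\op\le CT^{-1/2}\|F\|_\op\|U\|_w .
\]
Also $\|R\|_w\le Cn\sqrt T\delta^2$. Hence $\|U\|_w\le C(T^{-1/2}\|F\|_\op+n\sqrt T\delta^2)$. Using \eqref{eq:lower} and then \eqref{eq:event}, we conclude that
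\[
\dist^2(\hat Z,Z^\star)\le\|\Delta\|_\F^2\le C\left(\frac{\|F\|_\op^2}{nT^2}+n\delta^4\right)
\le C\left(\frac{\log n}{T}+\frac{\log^{4\varsigma}(nT)}{n}\right).
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:pen}}\label{app:pen}

As before, we may assume that $n$ and $n/\log(nT)$ are large, and we work on the event \eqref{eq:event}. Then $\lambda\ge\|F\|_\op$, and $\eta:=\max_t\|a_t\|_\infty\le C\sqrt{\log(nT)/n}$ is small. Put
\[
\tilde\alpha_t=\alpha_t^\star+a_t,\qquad \tilde\mu_t=\exp\{G^\star+N(\tilde\alpha_t)\},\qquad
\Delta=\hat G-G^\star,\qquad U_t=\Delta+N(\hat\alpha_t-\tilde\alpha_t).
\]
The point $(G^\star,\tilde\alpha)$ is feasible for \eqref{eq:pen}, and $c\le\tilde\mu_{t,ij}\le C$.

\medskip
\textbf{Step 1: the basic inequality.} Since $e^{-y}(1+y)-1=O(y^2)$ for small $y$, \eqref{eq:split} gives $A_t-\tilde\mu_t=F_t+\tilde\mu_t\circ R_t$ with $|R_{t,ij}|\le C\eta^2\le1/6$. Let $\phi(u)=e^u-1-u$. Using $[F_t,U_t]=[F_t,\Delta]$, we find
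\begin{equation}\label{eq:lik}
l(\hat G,\hat\alpha)-l(G^\star,\tilde\alpha)=[F,\Delta]-\sum_t[\tilde\mu_t,\phi(U_t)-R_t\circ U_t].
\end{equation}
By optimality, the left side is at least $\lambda(\|\hat G\|_*-\|G^\star\|_*)=\lambda\tr\Delta$. The form $\Delta$ is nonnegative on $\ker G^\star$, so it has at most $k$ negative eigenvalues. The sum of their absolute values is $(\|\Delta\|_*-\tr\Delta)/2$. By \eqref{eq:ip},
\begin{equation}\label{eq:basic}
\sum_t[\tilde\mu_t,\phi(U_t)-R_t\circ U_t]\le\lambda(\|\Delta\|_*-\tr\Delta)\le2\sqrt k\,\lambda\|\Delta\|_\F .
\end{equation}

\textbf{Step 2: a scalar bound.} We have $\phi(u)\ge u^2/3$ for $u\ge-1$ by Taylor's formula, and $\phi(u)\ge|u|\phi(-1)\ge|u|/3$ for $u\le-1$ by convexity. If $|r|\le1/6$, then $|ru|\le\frac16\min\{u^2,|u|\}+\frac32r^2$, as one sees by treating $|u|\le1$ and $|u|>1$ separately. Hence
\begin{equation}\label{eq:scalar}
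\phi(u)-ru\ge\tfrac16\min\{u^2,|u|\}-\tfrac32r^2\ge\tfrac16\psi(u)^2-\tfrac32r^2,\qquad \psi(u):=\min\{|u|,1\}.
\end{equation}
Identity \eqref{eq:lik} holds with any feasible pair in place of $(\hat G,\hat\alpha)$. Thus \eqref{eq:scalar} also shows that the objective tends to $-\infty$ as $\|\alpha\|_\F\to\infty$, uniformly over the compact set of feasible $G$. In particular, a maximizer exists on our event.

\medskip
\textbf{Step 3: removing the baselines.} For any indices $i,j,p,q$ and any $t$,
\[
d_{ijpq}:=\Delta_{ij}-\Delta_{iq}-\Delta_{pj}+\Delta_{pq}=U_{t,ij}-U_{t,iq}-U_{t,pj}+U_{t,pq}.
\]
The first expression gives $|d_{ijpq}|\le8M_{Z,1}$, so $|d_{ijpq}|\le C\psi(d_{ijpq})$. Because $\psi$ is even and subadditive, the second gives
\[
d_{ijpq}^2\le C\{\psi(U_{t,ij})^2+\psi(U_{t,iq})^2+\psi(U_{t,pj})^2+\psi(U_{t,pq})^2\}.
\]
The rows and columns of $\Delta$ sum to zero, so $\Delta_{ij}=n^{-2}\sum_{p,q}d_{ijpq}$. Jensen's inequality and summation over $i,j$ yield
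\begin{equation}\label{eq:tetrad}
\|\Delta\|_\F^2\le C\sum_{i,j}\psi(U_{t,ij})^2\qquad\text{for every }t.
\end{equation}

\textbf{Step 4: conclusion.} Combining \eqref{eq:basic}, \eqref{eq:scalar} and \eqref{eq:tetrad}, we obtain
\[
cT\|\Delta\|_\F^2\le2\sqrt k\,\lambda\|\Delta\|_\F+CTn^2\eta^4 .
\]
Solving this quadratic inequality gives
\[
\frac{\|\Delta\|_\F^2}{n}\le C\left(\frac{\lambda^2}{nT^2}+n\eta^4\right)\le C\left(\frac1T+\frac1n\right)\log^2(nT).
\]
This proves the theorem. \qed

\begin{thebibliography}{99}\small
\bibitem{baldwin} Baldwin, C.~H., Deutsch, I.~H. and Kalev, A. (2016). Strictly-complete measurements for bounded-rank quantum-state tomography. \emph{Phys. Rev. A} \textbf{93} 052105.
\bibitem{fw} Frisch, R. and Waugh, F.~V. (1933). Partial time regressions as compared with individual trends. \emph{Econometrica} \textbf{1} 387--401.
\bibitem{graham} Graham, B.~S. (2017). An econometric model of network formation with degree heterogeneity. \emph{Econometrica} \textbf{85} 1033--1063.
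\bibitem{he} He, Y., Sun, J., Tian, Y., Ying, Z. and Feng, Y. (2025). Semiparametric modeling and analysis for longitudinal network data. \emph{Ann. Statist.} \textbf{53}(4). arXiv:2308.12227.
\bibitem{hoff} Hoff, P.~D., Raftery, A.~E. and Handcock, M.~S. (2002). Latent space approaches to social network analysis. \emph{J. Amer. Statist. Assoc.} \textbf{97} 1090--1098.
\bibitem{luo1} Luo, Y., Huang, W., Li, X. and Zhang, A.~R. (2020). Recursive importance sketching for rank constrained least squares: algorithms and high-order convergence. arXiv:2011.08360.
\bibitem{luo2} Luo, Y. and Zhang, A.~R. (2021). Low-rank tensor estimation via Riemannian Gauss--Newton: statistical optimality and second-order convergence. arXiv:2104.12031.
\bibitem{ma} Ma, Z., Ma, Z. and Yuan, H. (2020). Universal latent space model fitting for large networks with edge covariates. \emph{J. Mach. Learn. Res.} \textbf{21}(4) 1--67.
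\bibitem{massart} Massart, E. and Absil, P.-A. (2020). Quotient geometry with simple geodesics for the manifold of fixed-rank positive-semidefinite matrices. \emph{SIAM J. Matrix Anal. Appl.} \textbf{41} 171--198.
\bibitem{nw} Nelder, J.~A. and Wedderburn, R.~W.~M. (1972). Generalized linear models. \emph{J. Roy. Statist. Soc. Ser. A} \textbf{135} 370--384.
\bibitem{tian} Tian, Y., Sun, J. and He, Y. (2024). Efficient analysis of latent spaces in heterogeneous networks. arXiv:2412.02151.
\bibitem{tian2} Tian, Y., Sun, J. and He, Y. (2026). Bridging theory and practice: statistical inference for latent space models of networks. arXiv:2605.08677.
\bibitem{tropp} Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12} 389--434.
\bibitem{tu} Tu, S., Boczar, R., Simchowitz, M., Soltanolkotabi, M. and Recht, B. (2016). Low-rank solutions of linear matrix equations via Procrustes flow. In \emph{Proc. 33rd International Conference on Machine Learning} 964--973.
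\bibitem{xie} Xie, F. and Huang, H.-H. (2026). Subspace inference for multilayer latent space networks: intrinsic geometry and one-step estimator. arXiv:2611.26985.
\end{thebibliography}

\end{document}
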